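\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmab}{Theorem}
\renewcommand{\thethmab}{\Alph{thmab}}
\newtheorem{corab}[thmab]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\FI}{FI}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}

\title[Frankl--Wilson without primes]{The Frankl--Wilson theorem without primes for regular families, designs and groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Johnson graph $J_{n,k,\ell}$ joins two $k$-subsets of $\{1,\dots,n\}$ when they share exactly $\ell$ points. For fixed $k\le 2\ell+1$, its independence number is known asymptotically when $k-\ell$ is a prime power, through the Frankl--Wilson theorem. Frankl conjectured in 1983 that the same answer holds in all cases. We prove the conjectured bound, for all $k\le 2\ell+1$ and all $n$, for every independent set that is regular or close to fractionally regular, and we determine when equality holds. The proof takes place in characteristic zero. It also removes the prime power hypothesis from the Frankl--Wilson theorem for block designs, coset geometries and linear codes. For example, an $s$-design with more than $\binom ns$ blocks has every intersection number from $k-s-1$ to $s$. The conjecture for arbitrary families remains open.
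\end{abstract}

\keywords{FI-graphs, Johnson graphs, forbidden intersections, Frankl--Wilson theorem, designs}

\maketitle

\section{Introduction}

\subsection{Motivation}

Ramos and White \cite{RW} introduced \emph{$\FI$-graphs}, which are sequences of nested graphs carrying compatible actions of the symmetric groups. They showed that, under a mild finiteness condition, subgraph counts and several other invariants of such a sequence are eventually polynomial. Their method does not reach extremal invariants, and Guan and Ramos \cite{GR} later asked how independence numbers behave.

This question is already difficult for the simplest examples, those with one orbit of vertices and one orbit of edges. Fix integers $0\le \ell<k$. The \emph{generalized Johnson graph} $J_{n,k,\ell}$ has the $k$-subsets of $[n]=\{1,\dots,n\}$ as its vertices, and $A$ is adjacent to $B$ when $|A\cap B|=\ell$. The choice $\ell=0$ gives the Kneser graphs, and $\ell=k-1$ gives the Johnson graphs. We call an independent set of $J_{n,k,\ell}$ an \emph{$\ell$-avoiding family}. Finding the largest one is the forbidden intersection problem of Erd\H{o}s and S\'os. Throughout the paper we write
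\[
d:=k-\ell,\qquad s:=\max\{\ell,\,d-1\},\qquad
\rho:=\binom{k+d-1}{k}\Big/\binom{k+d-1}{\ell}.
\]

When $k\ge 2\ell+2$ and $n\gg0$, Frankl and F\"uredi \cite{FF} proved that the independence number is the polynomial $\binom{n-\ell-1}{k-\ell-1}$. When $k\le 2\ell+1$, they proved that it has order $n^\ell$, and the best known construction is the following. Choose sets of size $k+d-1$, any two of which share fewer than $\ell$ points, and take all of their $k$-subsets. We call the result a \emph{packing family}. It is $\ell$-avoiding, and it can have $(1+o(1))\rho\binom n\ell$ members.

If $d$ is a prime power, this is optimal. Frankl and Wilson \cite{FW} proved that an $\ell$-avoiding family then has at most $\binom n{d-1}$ members when $k\ge2\ell+1$, and Frankl \cite{F} obtained the bound $\rho\binom n\ell$ when $k\le2\ell+1$ (see also \cite{FF}). \emph{Frankl's conjecture} is that the hypothesis on $d$ is unnecessary. Zakharov \cite{Z} describes this as a major open problem, and it is still listed as open in \cite{AKKR}. The first open case is $k=11$, $\ell=5$. The known proofs work modulo the prime dividing $d$. Methods that apply to every $d$ either lose an exponential factor \cite{FR,KL} or need $\ell$ to be small compared with $k$ \cite{EKL,KZ}.

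In this paper we give an argument over $\R$ that yields the sharp bounds for every $d$, under a linear condition on the family. Write $\F[T]$ for the set of members of $\F$ that contain $T$, and $\partial_j\F$ for the set of $j$-sets contained in some member. Call an $\ell$-avoiding family $\F$ \emph{balanced} if, for every set $T$ of size $s+1$, the all-ones vector lies in the column space of the matrix
\[
K_T:=\left(\frac1{|A\cap B|-\ell}\right)_{A,B\in\F[T]}.
\]

\begin{thmab}\label{main}
Let $\F$ be a balanced $\ell$-avoiding family of $k$-subsets of $[n]$.
\begin{enumerate}
\item The inclusion matrix of $\F$ against the $s$-subsets of $[n]$ has linearly independent rows over $\R$. In particular, $|\F|\le\binom ns$.
\item If $k\le2\ell+1$, then $|\F|\le\rho\,|\partial_\ell\F|\le\rho\binom n\ell$. Moreover, $|\F|=\rho\,|\partial_\ell\F|$ if and only if $\F$ is a packing family.
\end{enumerate}
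\end{thmab}

When $d$ is a prime power, every $\ell$-avoiding family is balanced (Example \ref{primeex}). Theorem \ref{main} therefore contains both of the bounds quoted above. For other $d$, we show that balance follows from regularity and from symmetry. It can fail (Example \ref{badex}), and we do not prove Frankl's conjecture for arbitrary families.

The proof of the first part has two steps. First, on any $\ell$-avoiding family, each row of $K_T$, extended by zero, is the restriction of a polynomial of degree at most $s$. Second, balance lets us combine these rows into the monomial $\prod_{v\in T}x_v$. Thus polynomials of degree $s+1$ give no new functions on $\F$, and it follows that no higher degree does either.

\subsection{Extremal applications}

A family is \emph{regular} if all $\ell$-sets that lie in some member lie in the same number $\lambda$ of members. Packing families are regular, with $\lambda=\binom{2d-1}{d}$. Our main application solves the extremal problem in this class exactly.

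\begin{thmab}\label{regular}
Let $k\le2\ell+1$. A nonempty regular $\ell$-avoiding family has $\lambda\le\binom{2d-1}d$, with equality if and only if it is a packing family. For all $n\gg0$, the largest regular independent sets of $J_{n,k,\ell}$ are exactly the largest packing families. Their size is $(1+o(1))\rho\binom n\ell$.
\end{thmab}

The bound is stable. It survives if we weight the members, allow a fixed error in the degrees, and discard exceptional members. For $w:\F\to\R$, put $\deg_w(S):=\sum_{A\in\F[S]}w_A$.

\begin{thmab}\label{stable}
Let $k\le2\ell+1$, let $\F$ be any $\ell$-avoiding family, and let $w:\F\to\R_{\ge0}$. Let $\G$ consist of those $B\in\F$ for which
\[
|\deg_w(S)-1|\le6^{-2d^2}\qquad\text{for every $\ell$-subset $S$ of $B$}.
\]
Then $|\G|\le\rho\,|\partial_\ell\G|\le\rho\binom n\ell$.
\end{thmab}

The tolerance depends only on $d$. So in a family that exceeds Frankl's bound by a constant factor, every nonnegative weighting fails to be nearly regular on a constant fraction of the members.

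\subsection{Design-theoretic applications}

The intersection numbers of a design satisfy linear equations \cite{M}, and Ray-Chaudhuri and Wilson \cite{RCW} bounded below how many distinct ones occur. We show that a specific interval of them must occur. Designs here have no repeated blocks.

\begin{thmab}\label{design}
Let $0\le t<k$, and let $\F$ be a $t$-design on $n$ points with blocks of size $k$. If $\F$ has more than $\binom nt$ blocks, then for every integer $\ell$ with $k-t-1\le\ell\le t$, some two blocks meet in exactly $\ell$ points.
\end{thmab}

The threshold $\binom nt$ and both ends of the interval are sharp (Remark \ref{sharp}).

\subsection{Algebraic applications}

Many constructions of families with restricted intersections use the cosets of a collection of subgroups. The next result shows that the coset families defined in Section \ref{algsec} never violate Frankl's bound. For subgroups $\Gamma_1,\dots,\Gamma_k$ of a group $\Gamma$, write $\Gamma_I:=\bigcap_{i\in I}\Gamma_i$, with $\Gamma_\emptyset:=\Gamma$.

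\begin{thmab}\label{group}
Let $\Gamma$ be a finite group, and suppose that no element of $\Gamma$ lies in exactly $\ell$ of the subgroups $\Gamma_1,\dots,\Gamma_k$. Then every complex representation $V$ of $\Gamma$ satisfies
\[
V^{\Gamma_{[k]}}=\sum_{|I|=s}V^{\Gamma_I}.
\]
If $k\le2\ell+1$, then also $[\Gamma:\Gamma_{[k]}]\le\rho\sum_{|I|=\ell}[\Gamma:\Gamma_I]$.
\end{thmab}

\begin{corab}\label{code}
Let $C\subseteq\FF_q^k$ be a linear code, and let $R$ be the covering radius of $C^\perp$. Then $C$ contains a word of weight $d$ for every integer $d$ with $k-R<d\le R$.
\end{corab}

Delsarte \cite{D} proved that $C$ has at least $R$ distinct nonzero weights, but his theorem does not say which weights they are. Binary linear codes with a missing weight were studied in \cite{EFIN}. Over large fields, Corollary \ref{code} is closely related to the lemma of Frankl and Katona \cite{FK} that underlies the bound $O(n^\ell)$ in \cite{FF}.

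\subsection{Outline}

Section 2 recalls what we need about inclusion matrices, links and packings. Section 3 introduces balanced families and proves Theorem \ref{main}, with the case of equality treated last. Section 4 derives Theorems \ref{regular}, \ref{design} and \ref{group}, and Corollary \ref{code}. Section 5 proves Theorem \ref{stable} and shows where the method stops.

\section{Background}

\subsection{Polynomial functions and inclusion matrices}

We identify a set with its indicator vector, and write $x^S:=\prod_{v\in S}x_v$. Thus $x^S(B)$ is $1$ if $S\subseteq B$, and $0$ otherwise. We abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$.

\begin{definition}
Let $\G$ be a family of $k$-sets, and let $0\le j\le k$. We write $P_j(\G)\subseteq\R^\G$ for the span of the functions $x^S$ with $|S|=j$. We say that $\G$ is \textbf{$j$-independent} if $P_j(\G)=\R^\G$.
\end{definition}

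The space $P_j(\G)$ is the column space of the inclusion matrix of $\G$ against the $j$-sets. So $\G$ is $j$-independent exactly when this matrix has independent rows, and in that case $|\G|\le|\partial_j\G|$. Using these matrices to bound families is the method of \cite{RCW,FW}.

On $k$-sets we have $(k-|S|)\,x^S=\sum_{v\notin S}x^{S+v}$. Hence $P_j(\G)$ contains the restriction of every polynomial of degree at most $j$. The next lemma is the standard fact that the Hilbert function of a finite set of points increases strictly until it reaches the number of points.

\begin{lemma}\label{closure}
If $j<k$ and $P_{j+1}(\G)=P_j(\G)$, then $\G$ is $j$-independent.
\end{lemma}

\begin{proof}
The space $P_j(\G)$ contains $1$, and by hypothesis it is closed under multiplication by each $x_v$. It therefore contains $x^B$ for every $B\in\G$. These functions form the standard basis of $\R^\G$.
\end{proof}

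\subsection{Links}\label{links}

Suppose that $k\le2\ell+1$, and put $r:=2\ell+1-k$. For an $r$-set $X$, the \textbf{link} of $X$ is
\[
\G_X:=\{B\setminus X: B\in\G[X]\}.
\]
If $\G$ is $\ell$-avoiding, then $\G_X$ is a $(d-1)$-avoiding family of $(2d-1)$-sets. Passing to links to reach this critical case goes back to Frankl \cite{F}.

\begin{lemma}\label{count}
If $|\G_X|\le|\partial_{d-1}\G_X|$ for every $r$-set $X$, then $|\G|\le\rho\,|\partial_\ell\G|$. Equality holds only if it holds in every link.
\end{lemma}

\begin{proof}
We have $\sum_X|\G_X|=\binom kr|\G|$ and $\sum_X|\partial_{d-1}\G_X|=\binom\ell r|\partial_\ell\G|$. Moreover,
\begin{equation}\label{rho}
\binom\ell r\Big/\binom kr=\frac{\ell!\,(2d-1)!}{k!\,(d-1)!}=\binom{2d-1}d\Big/\binom k\ell=\rho.
\end{equation}
The lemma follows by summing the hypothesis over $X$.
\end{proof}

\subsection{Packings and designs}

An \textbf{$\ell$-packing} is a collection of sets of equal size, called blocks, any two of which share fewer than $\ell$ points. A packing family consists of the $k$-subsets of the blocks of an $\ell$-packing $\Y$ with block size $k+d-1$. Two $k$-subsets of one block share at least $\ell+1$ points, so the family is $\ell$-avoiding. It has $\binom{k+d-1}k|\Y|$ members, and it covers $\binom{k+d-1}\ell|\Y|$ sets of size $\ell$.

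\begin{theorem}[R\"odl, \cite{Ro}]\label{rodl}
For fixed $m\ge\ell$, the largest $\ell$-packing of $m$-subsets of $[n]$ has $(1+o(1))\binom n\ell/\binom m\ell$ blocks.
\end{theorem}

A \textbf{$t$-design} is a nonempty family of $k$-subsets of $[n]$ in which all $t$-subsets of $[n]$ lie in the same number of members. By double counting, a $t$-design is also a $j$-design for each $j\le t$.

\section{Balanced families}

\subsection{Definitions and examples}

It is convenient to have a relative form of the definition given in the introduction.

\begin{definition}\label{baldef}
Let $\F$ be $\ell$-avoiding, and let $\G\subseteq\F$. We say that $\G$ is \textbf{balanced in $\F$} if, for every $(s+1)$-set $T$, there are real numbers $u_A$, for $A\in\F[T]$, such that
\[
\sum_{A\in\F[T]}\frac{u_A}{|A\cap B|-\ell}=1\qquad\text{for all }B\in\G[T].
\]
\end{definition}

The denominators are positive, because $|T|\ge\ell+1$. The family $\F$ is balanced precisely when it is balanced in itself, and then all of its subfamilies are balanced in $\F$.

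\begin{example}\label{primeex}
Suppose that $d$ is a power of a prime $p$. The diagonal entries of $dK_T$ equal $1$. Every other entry is $d/i$ for some $1\le i<d$, and so has positive $p$-adic valuation. Hence $K_T$ is invertible, and every $\ell$-avoiding family is balanced.
\end{example}

\begin{example}\label{symex}
Suppose that, for each $(s+1)$-set $T$, some group of permutations of the points acts transitively on $\F[T]$. Then all rows of $K_T$ have the same sum. This sum is positive, so $\F$ is balanced. An instance is the family of all $k$-sets containing a fixed $(\ell+1)$-set.
\end{example}

Regular families and designs give further examples. This is less obvious, and we prove it in Section 4.

\subsection{Balance and its consequences}

For $0\le m\le d-1$, define
\[
\gamma(m):=(-1)^m\,\frac{m!\,(d-1-m)!}{d!}.
\]
These numbers are nonzero, and $|d\gamma(m)|\le1$. They satisfy
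\begin{equation}\label{rec}
d\gamma(0)=1,\qquad m\gamma(m-1)+(d-m)\gamma(m)=0\quad(1\le m\le d-1).
\end{equation}
On $2d-1$ points, the inclusion matrix of $d$-sets against $(d-1)$-sets is square, and it is well known to be invertible \cite{G}. The $\gamma(m)$ are the entries of its inverse. What we need is their effect on sets of the other sizes.

\begin{lemma}\label{key}
Let $T\subseteq U$, where $|T|=d$ and $|U|=2d-1$. If $C\subseteq U$ and $|C|\ne d-1$, then
\[
\sum_{\substack{S\subseteq C\\|S|=d-1}}\gamma(|S\setminus T|)=
\begin{cases}\dfrac1{|C|-d+1}&\text{if }T\subseteq C,\\[2mm] 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
If $|C|<d-1$, then both sides vanish. Suppose that $|C|=d$, and put $m=|C\setminus T|$. Since $|U\setminus T|=d-1$, we have $m\le d-1$. If $m=0$, the sum is $d\gamma(0)=1$. Otherwise it is $m\gamma(m-1)+(d-m)\gamma(m)=0$.

Finally, let $|C|>d$, and add the identities just proved over all $d$-subsets of $C$. Each $(d-1)$-subset of $C$ is counted $|C|-d+1$ times. The total is $1$ if $T\subseteq C$, and $0$ otherwise.
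\end{proof}

\begin{definition}\label{psidef}
Let $T\subseteq A$, where $|T|=s+1$ and $|A|=k$. We define a polynomial $\psi_{A,T}$ of degree at most $s$.
\begin{enumerate}
\item If $k\le2\ell+1$, fix a subset $X\subseteq T$ of size $2\ell+1-k$, and put
\[
\psi_{A,T}:=\sum_{\substack{S\subseteq A\setminus X\\|S|=d-1}}\gamma(|S\setminus T|)\,x^{X\cup S}.
\]
\item If $k>2\ell+1$, fix a set $Z$ of $k-2\ell-1$ new points, and put
\[
\psi_{A,T}:=\sum_{\substack{S\subseteq A\cup Z\\|S|=d-1}}\gamma(|S\setminus T|)\,x^{S\setminus Z}.
\]
\end{enumerate}
\end{definition}

\begin{proposition}\label{local}
If $|A\cap B|\ne\ell$, then
\[
\psi_{A,T}(B)=\begin{cases}\dfrac1{|A\cap B|-\ell}&\text{if }T\subseteq B,\\[2mm]0&\text{otherwise.}\end{cases}
\]
\end{proposition}

\begin{proof}
Consider the first case of Definition \ref{psidef}. If $X\not\subseteq B$, then both sides vanish. Otherwise, apply Lemma \ref{key} with $U=A\setminus X$, with $T\setminus X$ in place of $T$, and with $C=(A\cap B)\setminus X$. In the second case, apply it with $U=A\cup Z$ and $C=(A\cap B)\cup Z$. In both cases $|U|=2d-1$ and $|C|-d+1=|A\cap B|-\ell$.
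\end{proof}

We can now prove the inequalities of Theorem \ref{main}, in their relative form.

\begin{theorem}\label{relative}
Let $\F$ be $\ell$-avoiding, and let $\G$ be balanced in $\F$. Then $\G$ is $s$-independent. If $k\le2\ell+1$, then every link $\G_X$ is $(d-1)$-independent, and $|\G|\le\rho\,|\partial_\ell\G|$.
\end{theorem}

\begin{proof}
Let $T$ be an $(s+1)$-set, and choose $u_A$ as in Definition \ref{baldef}. Proposition \ref{local} applies to every pair $A\in\F[T]$ and $B\in\G$. It shows that
\[
\sum_{A\in\F[T]}u_A\,\psi_{A,T}=x^T\qquad\text{as functions on }\G.
\]
The left side has degree at most $s$. Thus $P_{s+1}(\G)=P_s(\G)$. Since $s<k$, Lemma \ref{closure} shows that $\G$ is $s$-independent.

Now let $k\le2\ell+1$, and let $|X|=2\ell+1-k$. If $T'$ is a $d$-set disjoint from $X$, then $|X\cup T'|=\ell+1=s+1$. For $A,B\supseteq X$ we have
\[
|(A\setminus X)\cap(B\setminus X)|-(d-1)=|A\cap B|-\ell.
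\]
Hence $\G_X$ is balanced in $\F_X$, for the parameters $(2d-1,d-1)$. By the first paragraph it is $(d-1)$-independent, and Lemma \ref{count} completes the proof.
\end{proof}

\subsection{Determining when equality holds}

Packing families attain the bound, so it remains to show that no other family does. Balance enters only through the independence statements of Theorem \ref{relative}. We begin with the critical case $k=2\ell+1$, in which $s=\ell$ and $\rho=1$.

\begin{lemma}\label{partner}
Let $\ell\ge1$ and $k=2\ell+1$. Suppose that $\G$ is $\ell$-avoiding and $\ell$-independent, and that $|\G|=|\partial_\ell\G|$. Then for each $A\in\G$ there is an $\ell$-set $S$, disjoint from $A$, such that $T\cup S\in\G$ for every $(\ell+1)$-subset $T$ of $A$.
\end{lemma}

\begin{proof}
Let $E$ be the space of polynomials $g=\sum_{S\in\partial_\ell\G}g_Sx^S$. We put $g_S=0$ for all other $\ell$-sets $S$. By hypothesis, evaluation is an isomorphism $E\to\R^\G$.

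For an $(\ell+1)$-set $T$, let $H_T\subseteq E$ be the span of the $\psi_{B,T}$ with $B\in\G[T]$. These polynomials are linearly independent, since the monomial $x^{B\setminus T}$ occurs in $\psi_{B,T}$ and in none of the others. By Proposition \ref{local}, they vanish on $\G\setminus\G[T]$. Comparing dimensions, we see that $H_T$ consists of \emph{all} elements of $E$ that vanish on $\G\setminus\G[T]$.

We claim that if $g\in H_T$, $t\in T$, and $Q$ is an $(\ell-1)$-set not containing $t$, then
\begin{equation}\label{harm}
\sum_{v\notin Q+t}g_{Q+v}=0.
\end{equation}
It is enough to check this for $g=\psi_{B,T}$, and we may assume that $Q\subseteq B$. Put $m=|Q\setminus T|$. There are $m+1$ choices of $v$ in $T\setminus(Q+t)$, and there are $\ell-m$ choices of $v$ in $B\setminus(T\cup Q)$. The sum is therefore $(m+1)\gamma(m)+(\ell-m)\gamma(m+1)$, which vanishes by \eqref{rec}.

Now let $g\in E$ take the value $1$ at $A$ and the value $0$ on the rest of $\G$. Then $g\in H_T$ for every $(\ell+1)$-subset $T$ of $A$. Choose $S$ with $g_S\ne0$ and with $|S\cap A|$ as small as possible.

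Suppose that there is a point $a\in S\cap A$, and put $Q=S-a$. By minimality, $g_{Q+v}=0$ whenever $v\notin A\cup Q$. Equation \eqref{harm} then gives
\[
g_{Q+t}=\sum_{v\in A\setminus Q}g_{Q+v}\qquad\text{for every }t\in A\setminus Q.
\]
Since $|A\setminus Q|\ge2$, all of these coefficients vanish. This contradicts $g_{Q+a}\ne0$. Hence $S$ is disjoint from $A$.

Finally, let $T$ be an $(\ell+1)$-subset of $A$. Since $g\in H_T$ and $g_S\ne0$, the set $S$ lies in some $B\in\G[T]$. Counting points, we get $B=T\cup S$.
\end{proof}

\begin{proposition}\label{equality}
Let $k\le2\ell+1$, and let $\G$ be an $\ell$-avoiding family all of whose links are $(d-1)$-independent. If $|\G|=\rho\,|\partial_\ell\G|$, then $\G$ is a packing family.
\end{proposition}

\begin{proof}
If $d=1$, then $\G$ is itself an $\ell$-packing. So assume that $d\ge2$. Call a set $Y$ of size $k+d-1$ \emph{full} if all of its $k$-subsets belong to $\G$.

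Distinct full sets $Y$ and $Y'$ share fewer than $\ell$ points. Otherwise, we could choose a $k$-set $B\subseteq Y'$ with $\ell\le|B\cap Y|\le k-1$. Then $|Y\setminus B|\ge d$, so some $k$-subset of $Y$ would meet $B$ in exactly $\ell$ points. It therefore suffices to show that every $A\in\G$ lies in a full set.

Suppose first that $k=2\ell+1$. Call $S$ a \emph{partner} of $A$ if it satisfies the conclusion of Lemma \ref{partner}. Let $S$ be a partner of $A$, and put $Y=A\cup S$. Take an $(\ell+1)$-set $T\subseteq A$, and let $S'$ be a partner of $B=T\cup S$.

We claim that $S'=A\setminus T$. Put $u=|S'\setminus Y|$, so that $S'$ has $\ell-u$ points in $A\setminus T$. If $u\ge1$, choose $T'\subseteq B$ with $u$ points in $T$ and $\ell+1-u$ points in $S$. Then $T'\cup S'$ belongs to $\G$ and meets $A$ in exactly $\ell$ points. This is impossible, so $u=0$ and the claim follows.

Consider the $\ell$-sets $S\subseteq Y$ such that $Y\setminus S$ belongs to $\G$ and has $S$ as a partner. This collection is nonempty. By the claim, it is closed under adjacency in the Kneser graph on the $\ell$-subsets of $Y$. That graph is connected, as $|Y|=3\ell+1$. Hence $Y$ is full.

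Now suppose that $k<2\ell+1$, and put $r=2\ell+1-k$. By Lemma \ref{count} and the case just treated, every link $\G_X$ is a packing family with blocks of size $3d-2$. For an $r$-set $X\subseteq A$, let $Y_X(A)$ be the union of $X$ with the block of $\G_X$ that contains $A\setminus X$.

Let $a\in A\setminus X$ and $v\notin A$. Then
\[
A-a+v\in\G\quad\Longleftrightarrow\quad v\in Y_X(A).
\]
Indeed, the two sets $A\setminus X$ and $(A-a+v)\setminus X$ share $2d-2\ge d-1$ points. So if both belong to $\G_X$, they lie in the same block. The converse is immediate.

Since $k-r=2d-1\ge3$, any two points of $A$ lie outside a common $X$. It follows that the set $\{v\notin A:A-a+v\in\G\}$ does not depend on $a$. Hence $Y(A):=Y_X(A)$ does not depend on $X$. If $B=A-a+v\subseteq Y(A)$, then $B\in\G$, and choosing $X\subseteq A-a$ shows that $Y(B)=Y(A)$. Every $k$-subset of $Y(A)$ is reached from $A$ by a sequence of such exchanges. So $Y(A)$ is full.
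\end{proof}

Theorem \ref{main} follows from Theorem \ref{relative} and Proposition \ref{equality}.

\section{Applications}

\subsection{Extremal consequences of balance}

The matrix $K_T$ is symmetric. This lets us compute its action on a weighting from the degrees of small sets alone. Let $\F$ be $\ell$-avoiding, let $w:\F\to\R$, and let $B\in\F[T]$. Applying Proposition \ref{local} with the roles of $A$ and $B$ exchanged, we obtain
\begin{equation}\label{recip}
\sum_{A\in\F[T]}\frac{w_A}{|A\cap B|-\ell}=\sum_{A\in\F}w_A\,\psi_{B,T}(A).
\end{equation}
The right side is the polynomial $\psi_{B,T}$ with each monomial $x^S$ replaced by $\deg_w(S)$.

\begin{proposition}\label{regbal}
Let $k\le2\ell+1$, let $\F$ be $\ell$-avoiding, and let $w:\F\to\R$. Let $\G$ consist of those $B\in\F$ such that $\deg_w(S)=1$ for every $\ell$-subset $S$ of $B$. Then $\G$ is balanced in $\F$. In particular, every regular $\ell$-avoiding family is balanced.
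\end{proposition}

\begin{proof}
Every monomial of $\psi_{B,T}$ is indexed by an $\ell$-subset of $B$. For $B\in\G[T]$, the right side of \eqref{recip} is therefore the sum of the coefficients of $\psi_{B,T}$. This sum is $\psi_{B,T}(B)=1/d$. So we may take $u_A=d\,w_A$. For a regular family, take $w_A=1/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
Let $\F$ be regular, so that $\binom k\ell|\F|=\lambda\,|\partial_\ell\F|$. Put $N=\binom{2d-1}d$. By Proposition \ref{regbal}, Theorem \ref{main} and \eqref{rho}, we have $\lambda\le N$, with equality exactly for packing families.

If $\lambda\le N-1$, then $|\F|\le(1-1/N)\,\rho\binom n\ell$. By Theorem \ref{rodl}, the largest packing families have $(1+o(1))\rho\binom n\ell$ members, which is more once $n$ is large.
\end{proof}

\subsection{Design-theoretic consequences of balance}

\begin{proposition}\label{desbal}
Every $\ell$-avoiding $s$-design is balanced.
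\end{proposition}

\begin{proof}
If $k\le2\ell+1$, then $s=\ell$ and the design is regular. Otherwise, take $w\equiv1$ in \eqref{recip}. The right side becomes
\[
\sum_{\substack{S\subseteq B\cup Z\\|S|=d-1}}\gamma(|S\setminus T|)\,\deg_w(S\setminus Z).
\]
In an $s$-design, the degree of a set with at most $s=d-1$ points depends only on its size. So this sum does not depend on $B$. It is positive, because the left side of \eqref{recip} is. Hence the rows of $K_T$ have a common positive sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{design}]
Suppose that $\F$ is $\ell$-avoiding for some $\ell$ with $k-t-1\le\ell\le t$. Then $s=\max\{\ell,k-\ell-1\}\le t$, so $\F$ is an $s$-design. By Proposition \ref{desbal} and Theorem \ref{main}, it is $s$-independent. It is then also $t$-independent, and so $|\F|\le\binom nt$.
\end{proof}

\begin{remark}\label{sharp}
The design of all $k$-subsets of $[k+t]$ has exactly $\binom{k+t}t$ blocks, and no two of them meet in $k-t-1$ points. So the threshold cannot be lowered. The design of all $k$-subsets of $[k+t+1]$ exceeds the threshold, and has no intersection smaller than $k-t-1$. A Steiner system $S(t+1,k,n)$ with $n$ large also exceeds the threshold, and no two of its blocks share more than $t$ points. Such systems exist for infinitely many $n$ by Keevash's theorem \cite{K}. So the interval cannot be extended at either end.
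\end{remark}

\subsection{Algebraic consequences of balance}\label{algsec}

\begin{proof}[Proof of Theorem \ref{group}]
Take the disjoint union of the coset spaces $\Gamma/\Gamma_i$ as the set of points. The \emph{coset family} $\F$ consists of the $k$-sets
\[
A_g:=\{g\Gamma_1,\dots,g\Gamma_k\}\qquad(g\in\Gamma).
\]
The size of $A_g\cap A_h$ is the number of subgroups $\Gamma_i$ that contain $g^{-1}h$. Hence $\F$ is $\ell$-avoiding.

If $T=\{g\Gamma_i:i\in I\}$, then $\F[T]=\{A_h:h\in g\Gamma_I\}$. The group $g\Gamma_Ig^{-1}$ acts transitively on this set, so $\F$ is balanced by Example \ref{symex}. We have $|\F|=[\Gamma:\Gamma_{[k]}]$ and $|\partial_\ell\F|=\sum_{|I|=\ell}[\Gamma:\Gamma_I]$. The last assertion of the theorem now follows from Theorem \ref{main}.

For the first assertion, use $s$-independence to write the indicator function of the member $A_1$ as a combination of monomials of degree $s$. Pulled back to $\Gamma$, this expresses the indicator function of $\Gamma_{[k]}$ as a combination of indicator functions of left cosets $g\Gamma_I$ with $|I|=s$. After inversion, we obtain an identity in the group algebra,
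\[
\sum_{h\in\Gamma_{[k]}}h=\sum_{|I|=s}\Big(\sum_{h\in\Gamma_I}h\Big)z_I,\qquad z_I\in\R[\Gamma].
\]
Applying it to a vector of $V^{\Gamma_{[k]}}$ shows that the vector lies in $\sum_{|I|=s}V^{\Gamma_I}$. The reverse inclusion is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{code}]
Suppose that $C$ has no word of weight $d$, where $k-R<d\le R$. Put $\ell=k-d$, so that $s=\max\{k-d,d-1\}<R$. We apply Theorem \ref{group} to $\Gamma=C$ and $\Gamma_i=\{c\in C:c_i=0\}$. Here $\Gamma_{[k]}$ is trivial.

Fix a nontrivial additive character $\chi$ of $\FF_q$, and let $y\in\FF_q^k$. The one-dimensional representation $c\mapsto\chi(y\cdot c)$ must be trivial on $\Gamma_I$ for some $s$-set $I$. Since $\Gamma_I$ is a subspace, $y$ is orthogonal to it. Thus $y$ is the sum of a word of $C^\perp$ and a vector supported on $I$. As $y$ was arbitrary, we get $R\le s$, which is a contradiction.
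\end{proof}

\section{Generalizations and alterations}

\subsection{Approximate regularity}

Lemma \ref{closure} concerns an exact equality of subspaces, so Theorem \ref{stable} does not follow from it formally. Instead, we raise the degree one step at a time and keep track of the error.

\begin{proof}[Proof of Theorem \ref{stable}]
Put $\varepsilon=6^{-2d^2}$. The weighting $w$ induces a weighting of each link $\F_X$, in which $S$ has degree $\deg_w(X\cup S)$. By Lemma \ref{count}, it therefore suffices to treat the case $k=2d-1$, $\ell=d-1$, and to prove that $\G$ is then $\ell$-independent.

Let $c\in\R^\G$ be orthogonal to $P_\ell(\G)$. Define
\[
c(W):=\sum_{B\in\G[W]}c_B,\qquad M_j:=\sum_{|W|\le j}|c(W)|,\qquad \|c\|:=\sum_{B\in\G}|c_B|.
\]
Then $M_\ell=0$ and $\|c\|\le M_k$. We must show that $c=0$.

For a $d$-set $T$, put $\varphi_T=d\sum_{A\in\F[T]}w_A\psi_{A,T}$. By Proposition \ref{local}, this function vanishes on $\G\setminus\G[T]$. For $B\in\G[T]$, equation \eqref{recip} gives
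\[
\varphi_T(B)=\sum_{\substack{S\subseteq B\\|S|=\ell}}d\gamma(|S\setminus T|)\deg_w(S).
\]
The coefficients $d\gamma(|S\setminus T|)$ sum to $1$, and each has absolute value at most $1$. Hence $|\varphi_T(B)-1|\le2^k\varepsilon$.

Let $d\le j\le k$. For each set $W$ with $d\le|W|\le j$, choose a partition $W=T\sqcup Y$ with $|T|=d$. We evaluate $\sum_{B\in\G}c_B\,x^Y(B)\,\varphi_T(B)$ in two ways: by the estimate above, and by expanding $\varphi_T$ into monomials. This yields
\[
|c(W)|\le2^k\varepsilon\sum_{B\in\G[W]}|c_B|\;+\sum_{A\in\F[T]}w_A\sum_{\substack{S\subseteq A\\|S|=\ell}}|c(S\cup Y)|.
\]
Now sum over $W$. Each $B$ has $2^k$ subsets, so the first terms contribute at most $4^k\varepsilon\|c\|$.

For the second terms, fix a pair $(S,Y)$ with $c(S\cup Y)\ne0$. Then $S\in\partial_\ell\G$, so $\deg_w(S)\le2$. Each $A\supseteq S$ has at most $2^k$ subsets $T$, and the pair $(T,Y)$ determines $W$. Since $w\ge0$, the total coefficient of this pair is at most $2^{k+1}$. Also, $|S\cup Y|\le\ell+j-d=j-1$, and a set with at most $k$ points can be written as $S\cup Y$ in at most $3^k$ ways. Therefore
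\[
M_j\le4^k\varepsilon\|c\|+\theta M_{j-1},\qquad\text{where }\theta:=2\cdot6^k<6^{2d}.
\]

Apply this inequality for the $d$ values $j=d,\dots,k$, starting from $M_{d-1}=0$. Since $2\cdot4^k\le\theta$, we obtain
\[
\|c\|\le M_k\le4^k\varepsilon\,(1+\theta+\dots+\theta^{d-1})\,\|c\|\le\varepsilon\,\theta^d\,\|c\|.
\]
As $\varepsilon\theta^d<1$, it follows that $c=0$.
\end{proof}

\subsection{Arbitrary families}

Theorem \ref{relative} says something about every $\ell$-avoiding family $\F$ with $k\le2\ell+1$. Call an $(\ell+1)$-set $T$ \emph{unbalanced} if the all-ones vector is not in the column space of $K_T$. Since $K_T$ is symmetric, this means that it has a null vector whose entries have nonzero sum. The members of $\F$ that contain no unbalanced set form a subfamily that is balanced in $\F$. Hence
\[
|\F|\le\rho\,|\partial_\ell\F|+\#\{B\in\F:B\text{ contains an unbalanced set}\}.
\]
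Unbalanced sets occur already in the first open case.

\begin{example}\label{badex}
Let $k=11$ and $\ell=5$. Take a $6$-set $T$, together with five further points indexed by $\mathbb Z/5$, and let $A$ be the set of all eleven points. For each $i\in\mathbb Z/5$, form two more members. Each consists of $T$, the points $i,i+1,i+2$, and two points that belong to no other member. These eleven sets all contain $T$, so they form a $5$-avoiding family.

Give $A$ the weight $-15$, and give the other ten members the weight $1$. The row of $K_T$ indexed by $A$ sends this vector to $-\frac{15}6+\frac{10}4=0$. Each other row sends it to
\[
-\frac{15}4+\frac16+\frac14+\frac43+\frac42=0.
\]
The weights sum to $-5$, so $T$ is unbalanced.
\end{example}

This family is far smaller than its shadow, so it is consistent with Frankl's conjecture. It does show that balance is not automatic when $d$ is not a prime power. A proof of the full conjecture along these lines would have to show that unbalanced sets enlarge the shadow enough to pay for the members containing them. We have not been able to show this.

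\begin{thebibliography}{AKKR}

\bibitem[AKKR]{AKKR} A. Akhiiarov, M. Koshelev, A. Kupavskii and A. Raigorodskii, \emph{A polynomial method over formal power series}, arXiv:2610.39460.

\bibitem[D]{D} P. Delsarte, \emph{Four fundamental parameters of a code and their combinatorial significance}, Information and Control 23 (1973), 407--438.

\bibitem[EFIN]{EFIN} H. Enomoto, P. Frankl, N. Ito and K. Nomura, \emph{Codes with given distances}, Graphs Combin. 3 (1987), 25--38.

\bibitem[EKL]{EKL} D. Ellis, N. Keller and N. Lifshitz, \emph{Stability for the complete intersection theorem, and the forbidden intersection problem of Erd\H{o}s and S\'os}, J. Eur. Math. Soc. 26 (2024).

\bibitem[F]{F} P. Frankl, \emph{An extremal set theoretical characterization of some Steiner systems}, Combinatorica 3 (1983), 193--199.

\bibitem[FF]{FF} P. Frankl and Z. F\"uredi, \emph{Forbidding just one intersection}, J. Combin. Theory Ser. A 39 (1985), 160--176.

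\bibitem[FK]{FK} P. Frankl and G. O. H. Katona, \emph{If the intersection of any $r$ sets has a size $\ne r-1$}, Ann. Discrete Math. 8 (1980).

\bibitem[FR]{FR} P. Frankl and V. R\"odl, \emph{Forbidden intersections}, Trans. Amer. Math. Soc. 300 (1987), 259--286.

\bibitem[FW]{FW} P. Frankl and R. M. Wilson, \emph{Intersection theorems with geometric consequences}, Combinatorica 1 (1981), 357--368.

\bibitem[G]{G} D. H. Gottlieb, \emph{A certain class of incidence matrices}, Proc. Amer. Math. Soc. 17 (1966), 1233--1237.

\bibitem[GR]{GR} D. Guan and E. Ramos, \emph{Independence numbers in certain families of highly symmetric graphs}, arXiv:2401.16739.

\bibitem[K]{K} P. Keevash, \emph{The existence of designs}, arXiv:1401.3665.

\bibitem[KL]{KL} P. Keevash and E. Long, \emph{Frankl--R\"odl-type theorems for codes and permutations}, Trans. Amer. Math. Soc. 369 (2017), 1147--1162.

\bibitem[KZ]{KZ} A. Kupavskii and D. Zakharov, \emph{Spread approximations for forbidden intersections problems}, Adv. Math. 445 (2024).

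\bibitem[M]{M} N. S. Mendelsohn, \emph{Intersection numbers of $t$-designs}, in: Studies in Pure Mathematics, Academic Press, 1971, 145--150.

\bibitem[RCW]{RCW} D. K. Ray-Chaudhuri and R. M. Wilson, \emph{On $t$-designs}, Osaka J. Math. 12 (1975), 737--744.

\bibitem[Ro]{Ro} V. R\"odl, \emph{On a packing and covering problem}, European J. Combin. 6 (1985), 69--78.

\bibitem[RW]{RW} E. Ramos and G. White, \emph{Families of nested graphs with compatible symmetric-group actions}, Selecta Math. (N.S.) 25 (2019).

\bibitem[Z]{Z} D. Zakharov, \emph{Chromatic numbers of Kneser-type graphs}, arXiv:1811.10567.

\end{thebibliography}

\end{document}
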